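\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lone}{\ell^1(\Sigma)}
\newcommand{\cstar}{C^*(\Sigma)}
\newcommand{\sspace}{\Pi_{\ell^1(\Sigma)}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Primitive ideals and structure space]{Primitive ideals and structure space of the Banach algebra of an arbitrary topological dynamical system}
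\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An action $\Sigma$ of a discrete group $G$ on a compact Hausdorff space $X$ gives rise to the Banach algebra $\lone=\ell^1(G,C(X))$. For $G=\Z$, de Jeu and Tomiyama found its primitive ideals when $X$ is metrizable, and described certain periodic parts of its structure space.

We determine the whole structure space, with no hypothesis on the system. For $\Z$, and for every abelian group $G$, it is an explicit open quotient of $X\times\widehat G$. The corresponding statement for the enveloping $C^*$-algebra is false. For a general discrete group $G$, all primitive ideals of all these algebras are induced from stabilizers if and only if $G$ is FC-hypercentral, and for such groups we also describe the topology. The main step is to embed every algebraically irreducible representation in the representation on $\ell^\infty(G)$ associated with a point. For $G=\Z$, it follows that the algebraically irreducible representations of de Jeu and Tomiyama are exactly those whose space contains no copy of $c_0$, and that there are no others exactly when all orbits are discrete.
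\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}

Let $\Sigma=(X,G)$ consist of a compact Hausdorff space $X$ and an action of a discrete group $G$ on it. The summable functions from $G$ to $C(X)$ form an involutive Banach algebra $\lone$ under twisted convolution. The basic case is that of a single homeomorphism, where $G=\Z$. This paper is about the structure space $\sspace$ of $\lone$, that is, the set of kernels of its algebraically irreducible representations in the hull-kernel topology.

For $G=\Z$, this space was studied by de Jeu and Tomiyama \cite{JT}. They attached a circle of primitive ideals to each finite orbit, and one primitive ideal to each infinite orbit closure. They proved that there are no others if $X$ is metrizable or all points are periodic \cite[Theorem~4.18]{JT}; metrizability is also assumed for the corresponding statements in the sequel \cite{JTclosure}. Their main result on the topology \cite[Theorem~5.10]{JT} concerns a finite disjoint union $S$ of closed invariant sets, each consisting of points of one finite period. Under a compactness assumption, the part of $\sspace$ belonging to $S$ is homeomorphic to $S/\Z\times\T$.

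We describe all of $\sspace$, for every system. \emph{For every abelian $G$ and every $X$, there is a continuous open surjection $X\times\widehat G\to\sspace$, which identifies $(x,\chi)$ with $(y,\psi)$ exactly when $x$ and $y$ have the same orbit closure and $\chi=\psi$ on their stabilizer} (see Theorem~\ref{thm:abelian}). For $G=\Z$ and an invariant set $S$ of periodic points, it follows that the bijection of de Jeu and Tomiyama is a homeomorphism if and only if the period is locally constant on $S$ (see Corollary~\ref{cor:periodic}).

The main point is surjectivity, and we find exactly how far it extends. Recall that $G$ is \emph{FC-hypercentral} if each of its non-trivial quotients has a finite conjugacy class other than that of the identity. For finitely generated groups this means virtually nilpotent. \emph{A discrete group $G$ is FC-hypercentral if and only if, for each of its actions on a compact Hausdorff space, every primitive ideal of $\lone$ is induced from the stabilizer of a point} (see Theorem~\ref{thm:characterization}). No countability is assumed of either $G$ or $X$.

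These results should be compared with those for the $C^*$-crossed product $\cstar$. If $G$ is countable and amenable and $X$ is metrizable, then all primitive ideals of $\cstar$ are induced, by the solution of the Effros--Hahn conjecture \cite{Sau,GR}. The topology was found by Williams \cite{W} for abelian groups, and by Christensen and Neshveyev \cite{CN} for stabilizers of local polynomial growth. For nilpotent groups, known results on symmetry and $*$-regularity \cite{LP,FGL,LN} embed $\sspace$ in the structure space of $\cstar$. For metrizable $X$ and countable $G$, Theorem~\ref{thm:abelian} could therefore be assembled from the literature. Without metrizability this route is closed, because $\cstar$ can have primitive ideals that come from no point; see \cite{Kat} for a discussion. Our theorem says that exactly these ideals fail to give primitive ideals of $\lone$. For instance, there is a homeomorphism for which $\cstar$ is primitive and $\lone$ is not (see Example~\ref{ex:shift}).

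In \cite{JT}, a dense orbit is obtained from topological transitivity, and this is where metrizability enters. We find the point from a maximal left ideal instead. For FC-hypercentral $G$, every proper left ideal annihilates a non-zero vector in the representation on $\ell^\infty(G)$ associated with some point. This also yields information on the representations themselves. Kishimoto and Tomiyama \cite{KT} expected that, for $G=\Z$, an infinite dimensional $*$-representation on a Hilbert space is never algebraically irreducible, and proved this for metrizable $X$ under additional conditions. We prove it for all systems, and for all representations by bounded operators on reflexive spaces (see Corollary~\ref{cor:reflexive}).

The contents of the sections are as follows.

Section~\ref{sec:prelim} fixes notation and compares $\lone$ with $\cstar$. The methods there are known. We give proofs in the generality that we need.

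Section~\ref{sec:representations} introduces the representations associated with points, and contains the embedding result (see Theorem~\ref{thm:embedding}). We then determine the systems for which all algebraically irreducible representations are induced (see Theorem~\ref{thm:discrete}).

Section~\ref{sec:ideals} passes from representations to ideals. An incomparability result for prime ideals leads to the list of all primitive ideals (see Theorem~\ref{thm:exhaustion}). For the groups that are not FC-hypercentral, counterexamples are built from the Poisson boundaries of Frisch, Hartman, Tamuz, and Vahidi Ferdowsi \cite{FHTV}.

Section~\ref{sec:structure} describes the hull-kernel topology, first for FC-hypercentral groups, then for abelian groups, and finally for a single homeomorphism.

\section{Preliminaries}\label{sec:prelim}

We work over $\C$. An ideal is two-sided unless stated otherwise, and we often use module notation for representations. Suppose that a Banach algebra acts algebraically irreducibly on a vector space $E$. Then all intertwining operators are scalar, and $E$ has a unique Banach space topology for which the algebra acts by bounded operators. This topology is given by a norm for which the representation is contractive (see \cite[Theorem~2.1]{JT}), and we always use such a norm. A maximal ideal of a unital algebra is primitive.

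The space $X$ is non-empty, compact, and Hausdorff. The identity of $G$ is $e$, and the stabilizer of $x\in X$ is $G_x$. The elements of $\lone$ are the series $a=\sum_{g\in G}a_g\delta_g$ with $a_g\in C(X)$ and $\|a\|=\sum_g\|a_g\|<\infty$. The operations extend those of $C(X)$, and are determined by
\[
\delta_g\delta_h=\delta_{gh},\qquad \delta_g^*=\delta_{g^{-1}},\qquad (\delta_gf\delta_g^{-1})(x)=f(g^{-1}x).
\]
For $x\in X$ and $p\in[1,\infty]$, a contractive representation $\pi_x^p$ on $\ell^p(G)$ is given by
\[
(\pi_x^p(a)v)(t)=\sum_{g\in G}a_g(tx)v(g^{-1}t).
\]
We shall use the two algebra norms
\[
\|a\|_*=\sup_{x\in X}\|\pi_x^2(a)\|,\qquad
\|a\|_\infty=\sup_{x\in X}\|\pi_x^\infty(a)\|=\sup_{x\in X}\sum_{g\in G}|a_g(x)|.
\]
The spectral radius of $a$ in $\lone$ is denoted by $r(a)$.

The completion $\cstar$ of $\lone$ in $\|\cdot\|_*$ is the reduced crossed product. It is the enveloping $C^*$-algebra if $G$ is amenable. For a subset $I$ of $\lone$, we write $\overline I$ for its closure in $\cstar$. For a closed ideal $I$ of either algebra, $X_I$ is the set of common zeros of $I\cap C(X)$.

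The following facts are standard. For a normal subgroup $N$ of $G$, the closure $C_N$ in $\cstar$ of the elements supported in $N$ is the reduced crossed product by $N$, and restriction to $N$ extends to a conditional expectation onto $C_N$. In particular, $\|a|_c\|_*\le\|a\|_*$ for every coset $c$ of $N$. If $N\subset N'$ are normal and $K=N'/N$ is abelian, then the compact group $\widehat K$ acts strongly continuously on $C_{N'}$ by the $*$-automorphisms $\gamma_\chi(f\delta_g)=\chi(gN)f\delta_g$. The fixed point algebra is $C_N$.

Subgroups of an FC-hypercentral group are FC-hypercentral, and the finitely generated ones are virtually nilpotent \cite{McL}. Hence such a group is amenable, and $|F^m|$ grows at most polynomially in $m$ for each finite subset $F$.

Call an inclusion $N\subsetneq N'$ of normal subgroups of $G$ \emph{elementary} if $N'/N$ is either finite, or a finitely generated abelian group that is centralized by a subgroup of finite index in $G$.

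\begin{lemma}\label{lem:induction}
Let $G$ be FC-hypercentral. Suppose that a property of normal subgroups holds for $\{e\}$, passes to unions of chains, and passes from $N$ to $N'$ for every elementary inclusion $N\subset N'$. Then it holds for $G$.
\end{lemma}

\begin{proof}
Let $N$ be maximal with the property, and suppose that $N\ne G$. A non-trivial finite conjugacy class in $G/N$ generates a normal subgroup $K$ whose centralizer has finite index. The centre of $K$ is normal in $G/N$. It has finite index in $K$, so it is finitely generated. If it is trivial, then $K$ is finite. Thus either $K$ or its centre gives an elementary inclusion $N\subset N'$, contradicting maximality.
\end{proof}

For nilpotent groups, the next result follows from the work of Leptin and Poguntke \cite{LP}; see also \cite{FGL}. We use their method of letting central elements act as scalars. When $X$ is a point, it amounts to the fact that FC-hypercentral groups are Hermitian. Omland \cite{Om} derives this fact from an argument of Ludwig \cite{Lu}, and proves its converse.

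\begin{proposition}\label{prop:radius}
If $G$ is FC-hypercentral, then $r(a)\le\|a\|_*$ for all $a\in\lone$.
\end{proposition}

\begin{proof}
For a normal subgroup $N$, put $\|a\|_N=\sum_{c\in G/N}\|a|_c\|_*$. This is a submultiplicative norm, dominated by $\|\cdot\|$. We apply Lemma~\ref{lem:induction} to the property that $r(a)\le\|a\|_N$ for all $a$. It holds for $\{e\}$. If $N$ is the union of a chain $(N_i)$ and $a$ is finitely supported, then eventually $\|a\|_{N_i}=\|a\|_N$. Hence $\|a\|_{N_i}\to\|a\|_N$ for all $a$, and the property passes to $N$.

Let $N\subset N'$ be elementary, assume the property for $N$, and put $K=N'/N$. Fix $a$. It suffices to find a constant $D$ such that
\begin{equation}\label{eq:powers}
r(a)^n\le D\|a^n\|_{N'}\qquad(n\ge1).
\end{equation}
If $K$ is finite, then $\|\cdot\|_N\le|K|\,\|\cdot\|_{N'}$, and we can take $D=|K|$.

In the other case, let $B=\ell^1(G/N,\cstar)$ with untwisted convolution, and write its elements as $\sum_c b_c\otimes c$. The formula $j(b)=\sum_c b|_c\otimes c$ defines a unital homomorphism $j:\lone\to B$ with $\|j(b)\|=\|b\|_N$. Let $\lambda$ be a spectral value of $j(a)$ of largest modulus. The property for $N$, applied to the powers of $a$, gives $r(a)\le|\lambda|$. The element $\lambda-j(a)$ lies in the boundary of the invertible group, so it has no left inverse and lies in a maximal left ideal. We obtain a contractive algebraically irreducible representation of $B$ on a space $V$, and a vector $w\ne0$ with $j(a)w=\lambda w$.

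Let $k\in K$. The elementary symmetric functions of the finitely many elements $1\otimes k'$, with $k'$ conjugate to $k$ in $G/N$, are central in $B$. They act on $V$ as scalars, so the operator $1\otimes k$ is annihilated by a non-zero polynomial. Being an invertible isometry, it is diagonalizable, with finitely many eigenvalues, all unimodular. As $K$ is finitely generated and abelian, $w$ is a finite sum of vectors $w_\chi$, with $\chi\in\widehat K$, such that $(1\otimes k)w_\chi=\chi(k)w_\chi$ for all $k\in K$. If $b$ is supported in $N'$ and $s\in G$, then
\[
\|j(\delta_sb)w_\chi\|=\|j(\delta_s)(\gamma_\chi(b)\otimes e)w_\chi\|\le\|\delta_sb\|_*\|w_\chi\|.
\]
Summing over $\chi$ and the cosets of $N'$, we get $\|j(b)w\|\le\|b\|_{N'}\sum_\chi\|w_\chi\|$ for all $b\in\lone$. Taking $b=a^n$ proves \eqref{eq:powers}.
\end{proof}

An interpolation argument, of the kind used for convolution operators in \cite{Ba}, replaces the $C^*$-norm by one that can be computed pointwise on $X$.

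\begin{corollary}\label{cor:radius}
If $G$ is FC-hypercentral, then $r(a)\le\|a\|_\infty$ for all $a\in\lone$.
\end{corollary}

\begin{proof}
The matrix of $\pi_x^2(b)$ has absolute row sums at most $\|b\|_\infty$ and absolute column sums at most $\|b\|$. The Schur test gives $\|b\|_*^2\le\|b\|_\infty\|b\|$. Therefore
\[
r(a)^{2n}\le\|a^n\|_*^2\le\|a\|_\infty^n\|a^n\|.
\]
Taking $n$th roots and limits yields $r(a)^2\le\|a\|_\infty r(a)$.
\end{proof}

The last preparation is the usual application of Dixmier's functional calculus \cite{Di}; compare \cite{BLSV,LN}.

\begin{proposition}\label{prop:regular}
Let $G$ be FC-hypercentral. Then:
\begin{enumerate}
\item Every closed ideal $\fI$ of $\cstar$ is the closure of $\fI\cap\lone$.
\item If $\rho_1,\rho_2$ are $*$-representations of $\lone$ on Hilbert spaces and $\Ker\rho_1\subset\Ker\rho_2$, then $\|\rho_2(a)\|\le\|\rho_1(a)\|$ for all $a$.
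\item If $P\in\sspace$, then $\overline P$ is a primitive ideal of $\cstar$ and $\overline P\cap\lone=P$. The map $P\mapsto\overline P$ is a homeomorphism onto its image.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a=a^*\in\lone$ be supported in a finite set $F\ni e$. For $t\in\R$, put $m=\lceil6|t|\|a\|\rceil$. The coefficients of the unitary $e^{ita}$ have norm at most $1$, and the terms of degree at most $m$ of the exponential series are supported in $F^m$. Hence
\[
\|e^{ita}\|\le|F^m|+\sum_{k>m}\frac{(|t|\|a\|)^k}{k!}\le|F^m|+1,
\]
which grows at most polynomially in $t$. By Fourier inversion, the element $\phi(a)$ of $\cstar$ lies in $\lone$ for each $\phi\in C_c^\infty(\R)$.

Given $c=c^*\in\fI$ and $\varepsilon>0$, choose such an $a$ with $\|a-c\|_*<\varepsilon$. Choose $\phi$ vanishing on $[-\varepsilon,\varepsilon]$, with $|\phi(t)-t|\le2\varepsilon$ for $|t|\le\|a\|_*$. Since $a$ has norm less than $\varepsilon$ modulo $\fI$, we have $\phi(a)\in\fI\cap\lone$. Also $\|\phi(a)-c\|_*\le3\varepsilon$. This proves (1). Part (2) follows by applying (1) to the kernels of the extensions of $\rho_1,\rho_2$ to $\cstar$.

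For (3), let $P$ be the annihilator of $\lone/L$, where $L$ is a maximal left ideal. Proposition~\ref{prop:radius} shows that $\|1-a\|_*\ge1$ for $a\in L$. Thus $\overline L$ is a proper left ideal, and lies in a maximal left ideal $\fL$ of $\cstar$. By maximality, $\fL\cap\lone=L$. So $\lone/L$ is dense in $\cstar/\fL$, and the annihilator $\fP$ of the latter satisfies $\fP\cap\lone=P$. By (1), $\fP=\overline P$. For a family $(P_i)$ in $\sspace$, part (1) also shows that $\bigcap_i\overline{P_i}$ is the closure of $\bigcap_iP_i$. Hence $P\supset\bigcap_iP_i$ if and only if $\overline P\supset\bigcap_i\overline{P_i}$.
\end{proof}

\section{Algebraically irreducible representations and points}\label{sec:representations}

A point $x$ gives two kinds of representations: those induced from $G_x$, and the subrepresentations of $\pi_x^\infty$. For FC-hypercentral groups, the second kind will turn out to include all algebraically irreducible representations. We begin with the first kind, for an arbitrary group $G$.

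\subsection{Induced representations}\label{subsec:induced}

Fix $x\in X$. For each neighbourhood $U$ of $x$, choose $f_U\in C(X)$, supported in $U$, with $0\le f_U\le1$ and $f_U(x)=1$. Limits in $U$ are taken as $U$ shrinks. Define the contractive $\ell^1(G_x)$-bimodule map
\[
\Theta_x:\lone\to\ell^1(G_x),\qquad \Theta_x(a)=\sum_{h\in G_x}a_h(x)\delta_h.
\]
It satisfies $\Theta_x(fa)=\Theta_x(af)=f(x)\Theta_x(a)$ for $f\in C(X)$. Consequently, if $J$ is a proper closed ideal of $\ell^1(G_x)$, then
\[
\Ind_xJ=\{a\in\lone:\Theta_x(\delta_sa\delta_t)\in J\text{ for all }s,t\in G\}
\]
is the largest ideal that $\Theta_x$ maps into $J$. It is closed, and taking $a\in C(X)$ shows that
\begin{equation}\label{eq:support}
X_{\Ind_xJ}=\overline{Gx}.
\end{equation}

Let $\ell^1(G_x)$ act unitally and contractively on a Banach space $V$, and let $T$ be a transversal for $G/G_x$. Let $\Ind_xV$ be the space of functions $\xi:G\to V$ such that $\xi(th)=\delta_h^{-1}\xi(t)$ for $t\in G$ and $h\in G_x$, and $\|\xi\|=\sum_{t\in T}\|\xi(t)\|<\infty$. The algebra $\lone$ acts contractively on it by
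\[
(a\xi)(t)=\sum_{g\in G}a_g(tx)\xi(g^{-1}t).
\]
For $v\in V$, let $\xi_v$ be the element supported in $G_x$ with $\xi_v(e)=v$. Then
\begin{equation}\label{eq:induced}
\xi=\sum_{t\in T}\delta_t\xi_{\xi(t)},\qquad \lim_Uf_U\xi=\xi_{\xi(e)},\qquad (a\xi_v)(e)=\Theta_x(a)v.
\end{equation}
It follows that, if $J$ is the annihilator of $V\neq\{0\}$, then $\Ind_xJ$ is the annihilator of $\Ind_xV$.

The first part of the next result extends \cite[Proposition~3.13]{JT}.

\begin{proposition}\label{prop:induced}\quad
\begin{enumerate}
\item If $V$ is algebraically irreducible, then so is $\Ind_xV$.
\item Let $\lone$ act algebraically irreducibly on $E$, and suppose that
\[
V=\{\eta\in E:f\eta=f(x)\eta\text{ for all }f\in C(X)\}
\]
is non-zero. Then $\ell^1(G_x)$ acts algebraically irreducibly on $V$, and $E$ is equivalent to $\Ind_xV$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $\xi\ne0$. After a translation, $v=\xi(e)\ne0$. By the open mapping theorem, there is a constant $D$ such that each $w\in V$ equals $bv$ for some $b\in\ell^1(G_x)$ with $\|b\|\le D\|w\|$. Then $b\xi_v=\xi_w$, so the first formula in \eqref{eq:induced} shows that $a\mapsto a\xi_v$ maps $\lone$ onto $\Ind_xV$. The surjective operators between two Banach spaces form an open set. By the second formula, $a\mapsto af_U\xi$ is thus surjective for some $U$. Hence $\lone\xi=\Ind_xV$.

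In (2), the space $V$ is closed and invariant under $\ell^1(G_x)$. The map $\xi\mapsto\sum_{t\in T}\delta_t\xi(t)$ is a bounded intertwiner from $\Ind_xV$ to $E$ that sends $\xi_v$ to $v$. It is non-zero, hence surjective. If its kernel were non-zero, then by \eqref{eq:induced} it would contain some $\xi_v\ne0$, which is impossible. Finally, if $v,w\in V$ and $v\ne0$, then $a\xi_v=\xi_w$ for some $a$, and so $\Theta_x(a)v=w$.
\end{proof}

We call an algebraically irreducible representation \emph{induced} if it is equivalent to one as in (1), for some $x$. If $G$ is abelian, then $V$ is one dimensional, and $\Ind_xV$ is isometric to $\ell^1(Gx)$. For $G=\Z$, the induced representations are exactly the algebraically irreducible representations constructed in \cite{JT}: the finite dimensional $\pi_{x,\lambda}$ for periodic $x$ and $\lambda\in\T$, and the $\pi_x^1$ for aperiodic $x$.

\subsection{Embedding in the representations on bounded functions}

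The following proposition is the source of the points in all that follows. It is in the spirit of Favard's condition for band-dominated operators, where invertibility properties are tested by the injectivity of limit operators on $\ell^\infty$; see \cite{CL}.

\begin{proposition}\label{prop:solution}
Let $G$ be FC-hypercentral, and let $L$ be a proper left ideal of $\lone$. Then there exist $x\in X$ and $v\in\ell^\infty(G)$ such that $v(e)=1$ and $\pi_x^\infty(a)v=0$ for all $a\in L$.
\end{proposition}

\begin{proof}
For $a\in\lone$, write $a[x]=(a_g(x))_{g\in G}\in\ell^1(G)$. This depends norm continuously on $x$.

Suppose that, for every $x$, there is an $a\in L$ with $\|(1-a)[x]\|_1<1$. By compactness, there are an open cover $U_1,\dots,U_n$ of $X$ and elements $b_1,\dots,b_n\in L$ such that $\|(1-b_i)[y]\|_1<1$ for $y\in U_i$. Take a partition of unity $f_1,\dots,f_n$ subordinate to the cover, and put $b=\sum_if_ib_i\in L$. For all $y\in X$,
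\[
\|(1-b)[y]\|_1\le\sum_if_i(y)\|(1-b_i)[y]\|_1<1.
\]
Thus $\|1-b\|_\infty<1$. By Corollary~\ref{cor:radius}, $b$ is invertible in $\lone$, a contradiction.

There is therefore a point $x$ such that $1[x]$ is not in the closure of the subspace $\{a[x]:a\in L\}$. The Hahn--Banach theorem gives $v\in\ell^\infty(G)$ with $v(e)=1$ and
\[
(\pi_x^\infty(a)v)(e)=\sum_ga_g(x)v(g^{-1})=0\qquad(a\in L).
\]
Replacing $a$ with $\delta_t^{-1}a$ shows that $(\pi_x^\infty(a)v)(t)=0$ for all $t$.
\end{proof}

\begin{theorem}[Embedding]\label{thm:embedding}
Let $G$ be FC-hypercentral, and let $\pi$ be an algebraically irreducible representation of $\lone$. Then, for some $x\in X$, the representation $\pi$ is algebraically equivalent to the restriction of $\pi_x^\infty$ to an invariant subspace, not necessarily closed. For each such $x$, we have $X_{\Ker\pi}=\overline{Gx}$.
\end{theorem}

\begin{proof}
Realize $\pi$ on $\lone/L$ for a maximal left ideal $L$, and take $x$ and $v$ from Proposition~\ref{prop:solution}. Then $a+L\mapsto\pi_x^\infty(a)v$ is a bounded non-zero intertwiner, and it is injective by irreducibility.

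The last statement holds for every group. A non-zero invariant subspace of $\ell^\infty(G)$ contains, for each $t$, a function that does not vanish at $t$. Hence $f\in C(X)$ annihilates it if and only if $f$ vanishes on $Gx$.
\end{proof}

\subsection{Recognizing induced representations}

We give two applications of Theorem~\ref{thm:embedding} to representations. They are not needed in the later sections. The first uses a theorem of Pe{\l}czy\'nski \cite{Pe}: a bounded operator from $C(X)$ to a Banach space that has no subspace isomorphic to $c_0$ is weakly compact.

\begin{theorem}\label{thm:c0}
Let $G$ be FC-hypercentral, and let $\lone$ act algebraically irreducibly on $E$. If $E$ has no subspace isomorphic to $c_0$, then the representation is induced. For abelian $G$, the converse holds as well.
\end{theorem}

\begin{proof}
Compose the bounded embedding in the proof of Theorem~\ref{thm:embedding} with evaluation at $e$. This gives a non-zero bounded functional $\omega$ on $E$ with $\omega(f\xi)=f(x)\omega(\xi)$ for all $f$ and $\xi$. Fix $\xi$ with $\omega(\xi)=1$. The operator $f\mapsto f\xi$ is weakly compact, so the net $(f_U\xi)$ has a weak cluster point $\eta$. We have $\omega(\eta)=1$. For $f\in C(X)$, we have $\|(f-f(x))f_U\|\to0$, so $f\eta=f(x)\eta$. Now apply Proposition~\ref{prop:induced}(2). The converse holds because $\ell^1(Gx)$ contains no copy of $c_0$.
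\end{proof}

Neither $c_0$ nor an infinite dimensional $\ell^1$-space is reflexive. The uniqueness of the Banach space topology thus gives the following.

\begin{corollary}\label{cor:reflexive}
If $G$ is abelian, then no representation of $\lone$ by bounded operators on an infinite dimensional reflexive Banach space is algebraically irreducible.
\end{corollary}

The second application uses a Cantor scheme of the type introduced by Glimm \cite{Gl}.

\begin{theorem}\label{thm:discrete}
Let $G$ be FC-hypercentral. The following are equivalent:
\begin{enumerate}
\item Every algebraically irreducible representation of $\lone$ is induced;
\item Every orbit in $X$ is discrete in the relative topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), and let $\pi$ be algebraically irreducible. By Theorem~\ref{thm:embedding}, $X_{\Ker\pi}=\overline{Gx}$ for some $x$. The point $x$ is isolated in $Gx$, hence in $\overline{Gx}$. For small $U$, we then have $\pi(f_U)\ne0$ and $\pi((f-f(x))f_U)=0$ for all $f\in C(X)$. Proposition~\ref{prop:induced}(2) shows that $\pi$ is induced.

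Now suppose that some $x$ is not isolated in $Gx$. Put $U_0=X$. Choose inductively $g_k\in G$ and closed neighbourhoods $U_k$ of $x$ such that $U_k$ and $g_kU_k$ are disjoint subsets of $U_{k-1}$. Let
\[
F_k=\{g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}:\varepsilon_i\in\{0,1\}\},\qquad
K=\bigcap_{k\ge1}F_kU_k,\qquad K_k=K\cap U_k.
\]
The sets $F_kU_k$ decrease, and each is the disjoint union of the $2^k$ sets $sU_k$ with $s\in F_k$. For such $s$ and $j\ge k$, we have $F_jU_j\cap sU_k=s(F_jU_j\cap U_k)$. Hence $K$ is the disjoint union of the closed sets $sK_k$. Choose $f_{k,s}\in C(X)$ agreeing on $K$ with the indicator function of $sK_k$.

Put $v(t)=1_K(tx)$. Then $v(e)=1$, so the annihilator $L$ of $v$ under $\pi_x^\infty$ is a proper left ideal. It contains all $f\in C(X)$ that vanish on $K$, and all elements $f_{k,s}-\delta_sf_{k,e}$ with $s\in F_k$. A maximal left ideal containing $L$ gives an algebraically irreducible representation with a vector $\xi\ne0$ such that $L\xi=\{0\}$.

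Suppose that this representation is induced, so that we may assume that $\xi\in\Ind_yV$. Then $u(ty)=\|\xi(t)\|$ defines a non-zero summable function on $Gy$. Since $L\xi=\{0\}$, it vanishes outside $K$, and $u(sz)=u(z)$ for $z\in K_k\cap Gy$ and $s\in F_k$. So each non-zero value of $u$ is taken at least $2^k$ times, for every $k$. This contradicts summability.
\end{proof}

Thus, for $G=\Z$, the list of algebraically irreducible representations in \cite{JT} is complete precisely when every recurrent point is periodic.

\section{Primitive ideals}\label{sec:ideals}

Although an algebraically irreducible representation need not be induced, we shall now see that its kernel is, if $G$ is FC-hypercentral. Theorem~\ref{thm:embedding} supplies the point. To find the ideal of the stabilizer, we use the following incomparability result. It is a relative version of Echterhoff's theorem on the maximality of prime ideals \cite{Ec}; see \cite{GU,KKS} for related recent work. The finite step of the proof is the essential form of Maschke's theorem \cite{Pa}.

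\begin{proposition}[Incomparability]\label{prop:incomparable}
Let $G$ be FC-hypercentral, and let $\fP\subset\fQ$ be closed ideals of $\cstar$, with $\fP$ prime. If $X_\fP=X_\fQ$, then $\fP=\fQ$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:induction} to the property $\fP\cap C_N=\fQ\cap C_N$. It holds for $\{e\}$ by assumption. It passes to unions of chains, because a closed ideal in the closure of an increasing union of $C^*$-algebras is the closure of the union of its intersections with them.

Let $N\subset N'$ be elementary, and assume the property for $N$. Put $K=N'/N$, $P=\fP\cap C_{N'}$, and $Q=\fQ\cap C_{N'}$. Thus $Q\cap C_N\subset P$, and we must show that $Q\subset P$. The group $G$ acts on $C_{N'}$ by $\beta_g(c)=\delta_gc\delta_g^{-1}$, leaving $P$ and $Q$ invariant. For $G$-invariant closed ideals $I_1,I_2$ of $C_{N'}$, we have
\begin{equation}\label{eq:prime}
I_1\cap I_2\subset P\quad\Longrightarrow\quad I_1\subset P\ \text{ or }\ I_2\subset P.
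\end{equation}
Indeed, $I_1f\delta_gI_2\subset(I_1\cap I_2)\delta_g$ for all $f$ and $g$, so the hypothesis gives $I_1\cstar I_2\subset\fP$.

\emph{Case 1: $K$ is finite.} Let $T$ be a transversal for $N'/N$, so that $C_{N'}=\bigoplus_{s\in T}C_N\delta_s$. Then $\bigoplus_{s}(P\cap C_N)\delta_s$ is a $G$-invariant closed ideal contained in $P$. Let $S$ be the quotient of $C_{N'}$ by this ideal, and let $R$, $\tilde P$, and $\tilde Q$ be the images in $S$ of $C_N$, $P$, and $Q$. Then $R\ne\{0\}$ and $R\cap\tilde Q=\{0\}$.

Suppose that $Q\not\subset P$. The annihilator of $\tilde Q$ in $S$ is a $G$-invariant closed ideal that meets $\tilde Q$ trivially. By \eqref{eq:prime}, it lies in $\tilde P\subset\tilde Q$, so it is zero. Hence $\tilde Q$ has non-zero intersection with every non-zero right ideal of $S$.

Choose a right $R$-submodule $L$ of $S$ that is maximal subject to $L\cap\tilde Q=\{0\}$. Then $\tilde Q\oplus L$ is essential, meaning that it has non-zero intersection with every non-zero right $R$-submodule of $S$. Each $\delta_s$ normalizes $R$, so
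\[
W=\bigcap_{s\in T}(\tilde Q\oplus L)\delta_s
\]
is essential as well. It is a right ideal of $S$, and $W=\tilde Q\oplus(W\cap L)$. Let $p:W\to\tilde Q$ be the corresponding $R$-linear projection. The average $w\mapsto|T|^{-1}\sum_{s\in T}p(w\delta_s)\delta_s^{-1}$ is an $S$-linear projection of $W$ onto $\tilde Q$. Its kernel is a right ideal meeting $\tilde Q$ trivially, and is therefore zero. Thus $\tilde Q=W$ is essential, contradicting $R\cap\tilde Q=\{0\}$.

\emph{Case 2: $K$ is abelian, and the kernel $G_0$ of the action of $G$ on $K$ has finite index $m$.} The automorphisms $\beta_g$ normalize the group $\{\gamma_\chi:\chi\in\widehat K\}$, and those with $g\in G_0$ commute with it.

Choose a $G_0$-invariant closed ideal $P_0$ of $C_{N'}$ that is maximal subject to
\[
\bigcap_{g\in G/G_0}\beta_g(P_0)=P.
\]
Zorn's lemma applies, because finite intersections of closed ideals in a $C^*$-algebra are products, and so commute with closures of increasing unions. If $I_1,I_2$ are $G_0$-invariant closed ideals with $I_1\cap I_2\subset P_0$, then $(I_1+P_0)\cap(I_2+P_0)=P_0$. Apply \eqref{eq:prime} to the two ideals $\bigcap_g\beta_g(I_i+P_0)$. By maximality, $I_1\subset P_0$ or $I_2\subset P_0$. We express this by saying that $P_0$ is $G_0$-prime.

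The closed ideal $\bigcap_{\chi}\gamma_\chi(Q)$ is $\widehat K$-invariant, so it is the closed span of the $\widehat K$-eigenvectors in it. Such an eigenvector $c$ has $c^*c\in Q\cap C_N\subset P$, so $c\in P$. Therefore
\begin{equation}\label{eq:core}
\bigcap_{\chi\in\widehat K}\gamma_\chi(Q)\subset P\subset P_0.
\end{equation}

We claim that $\gamma_\chi(Q)\subset P_0$ for some $\chi$. Otherwise, choose for each $\chi$ a positive $c_\chi\in\gamma_\chi(Q)$ of norm $1$ modulo $P_0$. By strong continuity, $c_\chi$ has norm less than $1/2$ modulo $\gamma_\psi(Q)$ for all $\psi$ in a neighbourhood $O_\chi$ of $\chi$. Then $(c_\chi-1/2)_+$ lies in the $G_0$-invariant ideal $\bigcap_{\psi\in O_\chi}\gamma_\psi(Q)$, but not in $P_0$. Finitely many $O_\chi$ cover $\widehat K$, and $P_0$ is $G_0$-prime. This contradicts \eqref{eq:core} and proves the claim.

For this $\chi$, we have $\bigcap_{g\in G/G_0}\gamma_\chi\beta_g(P_0)=\gamma_\chi(P)\subset P_0$. Hence $\theta(P_0)\subset P_0$, where $\theta=\gamma_\chi\beta_g$ for some $g$. Now $\theta^m=\gamma_\psi\beta_{g^m}$ for some $\psi$, and $g^m\in G_0$, so
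\[
\gamma_\psi(P_0)=\theta^m(P_0)\subset\theta(P_0)\subset P_0.
\]
The characters that map $P_0$ into itself form a closed subsemigroup of the compact group $\widehat K$, hence a subgroup. So these inclusions are equalities. We conclude that $Q\subset\gamma_\chi^{-1}(P_0)=\beta_g(P_0)$. Since $Q$ is $G$-invariant, $Q\subset P$.
\end{proof}

For $x\in X$ and a maximal ideal $M$ of $\ell^1(G_x)$, put $P_{x,M}=\Ind_xM$. This is a primitive ideal by Proposition~\ref{prop:induced}(1).

\begin{lemma}\label{lem:orbit}
Let $G$ be FC-hypercentral, and let $\fP$ be a closed prime ideal of $\cstar$ with $X_\fP=\overline{Gx}$. Then $\fP=\overline{P_{x,M}}$ for some maximal ideal $M$ of $\ell^1(G_x)$.
\end{lemma}

\begin{proof}
Put $P=\fP\cap\lone$. Then $\Theta_x(P)$ is an ideal of $\ell^1(G_x)$, and we show that it is proper. Suppose that $a\in P$ and $\Theta_x(a)=1$. Each coefficient of $f_U(1-a)f_U$ tends to zero. For $g\in G_x$, this is because $(1-a)_g(x)=0$; for $g\notin G_x$, it is because eventually $U\cap gU=\emptyset$. These coefficients are dominated in norm by those of $1-a$, so $\|f_U(1-a)f_U\|\to0$. Hence the norm of $f_U^2$ modulo $\fP$ tends to zero. But this norm is $1$, since $x\in X_\fP$.

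Let $M$ be a maximal ideal containing $\Theta_x(P)$. Then $P\subset P_{x,M}$. By Proposition~\ref{prop:regular} and \eqref{eq:support}, the ideal $\fQ=\overline{P_{x,M}}$ contains $\overline P=\fP$ and has $X_\fQ=\overline{Gx}$. Proposition~\ref{prop:incomparable} gives $\fP=\fQ$.
\end{proof}

\begin{theorem}[Exhaustion]\label{thm:exhaustion}
Let an FC-hypercentral group $G$ act on a compact Hausdorff space $X$. Then:
\begin{enumerate}
\item The primitive ideals of $\lone$ are exactly the $P_{x,M}$, where $x\in X$ and $M$ is a maximal ideal of $\ell^1(G_x)$.
\item The map $P\mapsto\overline P$ is a homeomorphism of $\sspace$ onto the space of those primitive ideals $\fP$ of $\cstar$ for which $X_\fP$ is an orbit closure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P\in\sspace$. By Proposition~\ref{prop:regular}(3), $\overline P$ is primitive, hence prime, and $X_{\overline P}=X_P$. By Theorem~\ref{thm:embedding}, this set is an orbit closure. Lemma~\ref{lem:orbit} gives $\overline P=\overline{P_{x,M}}$, and intersecting with $\lone$ gives $P=P_{x,M}$. Part (2) now follows from Proposition~\ref{prop:regular}(3) and Lemma~\ref{lem:orbit}.
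\end{proof}

In particular, the conclusions of \cite[Theorem~4.18]{JT} hold for every homeomorphism. The map in (2) need not reach all primitive ideals of $\cstar$.

\begin{example}\label{ex:shift}
Let $\Z$ act by the shift on the compact group $X=((\Z/2\Z)^\kappa)^\Z$, where $\kappa>2^{\aleph_0}$. This space is not separable, so it has no dense orbit. By Theorem~\ref{thm:embedding}, $\lone$ is not primitive.

On the other hand, Haar measure is ergodic, so the natural $*$-representation on $L^2(X)$ is topologically irreducible. It is faithful on $C(X)$, and the aperiodic points are dense. Hence it is faithful on $\lone$ by \cite[Proposition~2.6]{JT}, and on $\cstar$ by Proposition~\ref{prop:regular}(1). Thus $\cstar$ is primitive.
\end{example}

We turn to the necessity of the hypothesis on $G$. A group is \emph{ICC} if it is non-trivial and all its non-trivial conjugacy classes are infinite. By \cite[Theorem~1]{FHTV}, a countable ICC group $\Lambda$ carries a non-degenerate probability measure that has a non-constant bounded harmonic function. The Poisson boundary of this measure is a probability space $(B,\nu)$ with a non-singular action of $\Lambda$, such that
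\[
\phi\longmapsto\Big(h\mapsto\int_B\phi(hb)\,d\nu(b)\Big)
\]
is an isometry of $L^\infty(B,\nu)$ onto the bounded harmonic functions \cite{KV}. Thus $L^\infty(B,\nu)\ne\C$, and
\begin{equation}\label{eq:sat}
\sup_{h\in\Lambda}\nu(hD)=1\quad\text{whenever }\nu(D)>0.
\end{equation}
This is Jaworski's strong approximate transitivity \cite{Ja}. The measure $\nu$ has no atoms. Indeed, at most one atom has mass greater than $1/2$, so \eqref{eq:sat}, applied to an atom, would give an atom of mass $1$.

\begin{proposition}\label{prop:counterexample}
Suppose that $G$ is not FC-hypercentral. Then $G$ acts on a compact Hausdorff space $X$ without dense orbits, in such a way that $\lone$ has an algebraically irreducible representation that is faithful on $C(X)$.
\end{proposition}

\begin{proof}
The group $G$ has an ICC quotient. This quotient contains a countable ICC subgroup $\Lambda$: start with a non-trivial cyclic subgroup, repeatedly adjoin countably many elements so that each non-trivial element already present acquires infinitely many conjugates, and take the union. Let $(B,\nu)$ be as above, and let $H$ be the preimage of $\Lambda$ in $G$. It acts on $B$ through $\Lambda$.

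The $G$-set $\Omega=G\times_HB$ is the disjoint union of the sets $tB$, where $t$ runs through a transversal for $G/H$. Let $E$ be the $\ell^1$-sum of the spaces $L^1(tB,t\nu)$, viewed as a space of complex measures on $\Omega$. The group $G$ acts isometrically on $E$ by push-forward. The dual of $E$ is the $\ell^\infty$-sum of the algebras $L^\infty(tB,t\nu)$. We write it as $C(X)$, and $G$ then acts on $X$. The formula $(f\delta_g)\eta=f\cdot g\eta$ defines a contractive representation of $\lone$ on $E$, which is faithful on $C(X)$.

Let $0\ne\eta\in E$. We show that the operator $T_\eta:\lone\to E$, $a\mapsto a\eta$, is surjective. After translating $\eta$ and multiplying by $1_B$, we may assume that it is concentrated on $B$. For $\phi\in E^*$,
\[
\|T_\eta^*\phi\|=\sup_{g\in G}\int_\Omega|\phi|\,d(g|\eta|).
\]
If $0\le c<\|\phi\|$, then $|\phi|>c$ on a set $tD$ with $D\subset B$ and $\nu(D)>0$. Choose $h_n\in H$ with $\nu(h_nD)\to1$. By absolute continuity, $|\eta|(h_nD)\to\|\eta\|$. Taking $g=th_n^{-1}$ gives $\|T_\eta^*\phi\|\ge c\|\eta\|$. So $T_\eta^*$ is bounded below, and $T_\eta$ is surjective. Hence the representation is algebraically irreducible.

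The spectrum $Y$ of $L^\infty(B,\nu)$ is a clopen subset of $X$. We have $gY\cap Y=\emptyset$ for $g\notin H$, and $H$ acts on $Y$ through $\Lambda$. So each orbit meets $Y$ in an at most countable set $\{y_1,y_2,\dots\}$. As $\nu$ has no atoms, $y_n$ lies in the clopen set corresponding to some $D_n\subset B$ with $\nu(D_n)<2^{-n-1}$. The complement of $\bigcup_nD_n$ in $B$ has positive measure. It corresponds to a non-empty clopen subset of $Y$ that misses the orbit.
\end{proof}

\begin{theorem}\label{thm:characterization}
For a discrete group $G$, the following are equivalent, where \textup{(2)--(5)} are required for all actions $\Sigma$ of $G$ on compact Hausdorff spaces:
\begin{enumerate}
\item $G$ is FC-hypercentral;
\item Every algebraically irreducible representation of $\lone$ is algebraically equivalent to a subrepresentation of some $\pi_x^\infty$;
\item Every primitive ideal of $\lone$ equals $\Ind_xM$ for some $x$ and some maximal ideal $M$ of $\ell^1(G_x)$;
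\item Every primitive ideal of $\lone$ equals $\Ind_xJ$ for some $x$ and some proper closed ideal $J$ of $\ell^1(G_x)$;
\item For every primitive ideal $P$ of $\lone$, the set $X_P$ is an orbit closure.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:embedding} and~\ref{thm:exhaustion}, (1) implies (2) and (3). The last paragraph of the proof of Theorem~\ref{thm:embedding} shows that (2) implies (5). Clearly (3) implies (4), which implies (5) by \eqref{eq:support}. Proposition~\ref{prop:counterexample} shows that (5) implies (1).
\end{proof}

\section{The structure space}\label{sec:structure}

Now that the set $\sspace$ is known, we describe its topology. Throughout this section, $G$ is FC-hypercentral. The descriptions have the same form as those of Christensen and Neshveyev \cite[Theorem~A]{CN} and Williams \cite{W} for the induced primitive ideals of $\cstar$. What is new is that, for $\lone$, they always cover the entire space. We give direct proofs, which need no countability.

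Let $\cD$ be the set of pairs $(x,M)$ as in Theorem~\ref{thm:exhaustion}. The group acts on it by $g(x,M)=(gx,\delta_gM\delta_g^{-1})$, and $P_{x,M}$ is constant on orbits. So every subset of $\sspace$ is the image of an invariant subset of $\cD$.

For $\varphi\in\ell^\infty(G)$ and $b\in\ell^1(G)$, write $\varphi(b)=\sum_gb_g\varphi(g)$. Let $S(x,M)$ be the set of positive definite functions $\varphi$ on $G$ that vanish outside $G_x$, annihilate $M$, and have $\varphi(e)=1$. For $\cF\subset\cD$ and $x\in X$, let $S_x(\cF)$ be the set of pointwise limits of nets $\varphi_i\in S(x_i,M_i)$ with $(x_i,M_i)\in\cF$ and $x_i\to x$. Finally, put
\[
J_x(\cF)=\{b\in\ell^1(G_x):\varphi(bb^*)=0\text{ for all }\varphi\in S_x(\cF)\}.
\]

\begin{theorem}\label{thm:closure}
Let $\cF\subset\cD$ be invariant, and let $(x,M)\in\cD$. Then $P_{x,M}$ lies in the closure of $\{P_{y,N}:(y,N)\in\cF\}$ if and only if $J_x(\cF)\subset M$.
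\end{theorem}

\begin{proof}
Write $I=\bigcap_{(y,N)\in\cF}P_{y,N}$ and $J=J_x(\cF)$. Let $\varphi=\lim_i\varphi_i\in S_x(\cF)$. If $gx\ne x$, then eventually $gx_i\ne x_i$, so $\varphi$ vanishes outside $G_x$. For $a\in I$, we therefore have
\[
\varphi(\Theta_x(a))=\lim_i\sum_ga_g(x_i)\varphi_i(g)=\lim_i\varphi_i(\Theta_{x_i}(a))=0.
\]
As $\Theta_x(I)$ is an ideal, it follows that $\Theta_x(I)\subset J$. Thus $J\subset M$ implies $I\subset P_{x,M}$.

Suppose now that $J\not\subset M$. By the Cauchy--Schwarz inequality, $J$ is a closed right ideal. It is two-sided, because $S_x(\cF)$ is invariant under conjugation by $G_x$. So there is $b\in J$ with $b-1\in M$. Choose a non-empty finite set $F\subset G$ with $\sum_{g\notin F}|b_g|\le1/4$, and put $\varepsilon=1/(4|F|)$. By weak$^*$ compactness of the unit ball of $\ell^\infty(G)$, there is a neighbourhood $U$ of $x$ such that
\begin{equation}\label{eq:small}
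\varphi(bb^*)\le\varepsilon^2\quad\text{whenever }(z,N)\in\cF,\ z\in U,\ \varphi\in S(z,N).
\end{equation}

For $(y,N)\in\cD$, Proposition~\ref{prop:regular}(3), applied to $G_y$ acting on a point, gives a unitary representation of $G_y$ whose kernel in $\ell^1(G_y)$ is $N$. Induce it as in Section~\ref{subsec:induced}, but using square summable functions. This gives a $*$-representation $\rho_{y,N}$ with kernel $P_{y,N}$. For $z\in Gy$, let $q_z$ be the projection onto the functions supported in $\{t:ty=z\}$.

Let $(y,N)\in\cF$ and $\rho=\rho_{y,N}$. If $\xi$ is a unit vector in the range of $q_{ty}$, then $g\mapsto\langle\rho(\delta_g)\xi,\xi\rangle$ belongs to $S(t(y,N))$. By \eqref{eq:small}, $\|q_z\rho(bb^*)q_z\|\le\varepsilon^2$ for $z\in U\cap Gy$. Consequently,
\[
\|q_z\rho(f_Ub)q_w\|\le\min\Big(\varepsilon,\sum_{g:\,gw=z}|b_g|\Big)\qquad(z,w\in Gy).
\]
Use the first bound when $z\in Fw$, and the second otherwise. All row and column sums of this matrix of norms are then at most $|F|\varepsilon+1/4=1/2$. By the Schur test, $\|\rho_{y,N}(f_Ub)\|\le1/2$ for all $(y,N)\in\cF$. However, $q_x\rho_{x,M}(f_Ub)q_x=q_x$. Proposition~\ref{prop:regular}(2), applied to $\bigoplus_{(y,N)\in\cF}\rho_{y,N}$ and $\rho_{x,M}$, shows that $I\not\subset P_{x,M}$.
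\end{proof}

For abelian groups, there is a simpler answer. For $x\in X$ and $\chi\in\widehat G$, let $P_{x,\chi}$ be the ideal induced from the kernel of $\chi$ on $\ell^1(G_x)$. By the definition of $\Ind_x$, we have $a\in P_{x,\chi}$ if and only if
\begin{equation}\label{eq:membership}
\sum_{g\in c}\chi(g)a_g(y)=0\quad\text{for all }y\in Gx\text{ and }c\in G/G_x.
\end{equation}

\begin{theorem}[Structure space]\label{thm:abelian}
Let a discrete abelian group $G$ act on a compact Hausdorff space $X$. Then
\[
\Phi:X\times\widehat G\to\sspace,\qquad\Phi(x,\chi)=P_{x,\chi},
\]
is a continuous open surjection. Moreover, $P_{x,\chi}=P_{y,\psi}$ if and only if $\overline{Gx}=\overline{Gy}$ and $\chi=\psi$ on $G_x$. Hence $\sspace$ is homeomorphic to the quotient of $X\times\widehat G$ by this equivalence relation.
\end{theorem}

\begin{proof}
Every maximal ideal of $\ell^1(G_x)$ is the kernel of a character of $G_x$, and this character extends to $G$. So $\Phi$ is surjective by Theorem~\ref{thm:exhaustion}.

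The sums in \eqref{eq:membership} are the masses of the discrete measure obtained by placing $\chi(g)a_g(y)$ at $g^{-1}y$ for each $g$. Hence \eqref{eq:membership} is equivalent to
\[
\sum_{g\in G}\chi(g)a_g(tx)f(g^{-1}tx)=0\quad\text{for all }t\in G\text{ and }f\in C(X).
\]
The left-hand side is continuous in $(x,\chi)$. So $\{(x,\chi):a\in P_{x,\chi}\}$ is closed for each $a$, and $\Phi$ is continuous. The same formula shows that $P_{x,\chi}$ depends on $x$ only through $\overline{Gx}$.

For $f\in C(X)$ and $b\in\ell^1(G)$, condition \eqref{eq:membership} and the injectivity of the Fourier transform on $\ell^1(G/G_x)$ give
\begin{equation}\label{eq:tests}
\begin{split}
f\in P_{x,\chi}&\iff f(y)=0\text{ for all }y\in Gx,\\
b\in P_{x,\chi}&\iff\psi(b)=0\text{ for all }\psi\in\chi G_x^\perp.
\end{split}
\end{equation}
As $\ell^1(G)$ is a regular Banach algebra, $P_{x,\chi}$ determines the closed sets $\overline{Gx}$ and $\chi G_x^\perp$. This proves the statement on equality.

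The sets $\{f\ne0\}\times\{\psi:\psi(b)\ne0\}$ form a base of $X\times\widehat G$, again by regularity. By \eqref{eq:tests} and surjectivity, $\Phi$ maps such a set onto $\{P\in\sspace:f\notin P,\ b\notin P\}$, which is open.
\end{proof}

We finish with $G=\Z$, where $\widehat G=\T$. Write $p(x)$ for the period of a periodic point $x$, and put $p(x)=0$ if $x$ is aperiodic.

\begin{corollary}\label{cor:Z}
For every homeomorphism of a compact Hausdorff space $X$, the structure space of $\lone$ is homeomorphic to $(X\times\T)/{\sim}$, where
\[
(x,z)\sim(y,w)\iff\overline{\Z x}=\overline{\Z y}\ \text{ and }\ z^{p(x)}=w^{p(x)}.
\]
\end{corollary}

For a finite orbit $\mathfrak o=\Z x$, the ideal $P_{x,z}$ is the one labelled $P_{\mathfrak o,\lambda}$ in \cite{JT}, with $\lambda=z^{p(x)}$; compare \eqref{eq:membership} with \cite[Proposition~4.8]{JT}. For an invariant set $S$ of periodic points, put $\sspace(S)=\Phi(S\times\T)$. The next result extends \cite[Theorem~5.10]{JT} to its exact range of validity.

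\begin{corollary}\label{cor:periodic}
Let $S$ be an invariant set of periodic points. Then the bijection
\[
\Psi:S/\Z\times\T\to\sspace(S),\qquad\Psi(\mathfrak o,\lambda)=P_{\mathfrak o,\lambda},
\]
is a homeomorphism if and only if $p$ is locally constant on $S$.
\end{corollary}

\begin{proof}
The set $S\times\T$ is a union of fibres of $\Phi$, so $\Phi:S\times\T\to\sspace(S)$ is a continuous open surjection. It equals $\Psi\circ\tau$, where $\tau(x,z)=(\Z x,z^{p(x)})$. If $p$ is locally constant on $S$, then $\tau$ is also a continuous open surjection, and so $\Psi$ is a homeomorphism.

Conversely, if $\Psi$ is a homeomorphism, then $\tau$ is continuous. Since $\T$ is compact, $x\mapsto(z\mapsto z^{p(x)})$ is then continuous from $S$ to $C(\T)$. Distinct characters of $\T$ are at distance $2$, so $p$ is locally constant on $S$.
\end{proof}

\begin{example}
Rotate the closed unit disc through $2\pi/n$, where $n\ge2$. All points are periodic, but the period jumps at the origin. If $z^n=w^n$ and $z\ne w$, then $P_{0,z}\ne P_{0,w}$, whereas $P_{x,z}=P_{x,w}$ for $x\ne0$. By continuity of $\Phi$, these ideals converge to both $P_{0,z}$ and $P_{0,w}$ as $x\to0$. So $\sspace$ is not Hausdorff, and is not homeomorphic to $X/\Z\times\T$ by any map.
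\end{example}

\begin{remark}
Two questions are not settled here. When some orbit is not discrete, Theorem~\ref{thm:embedding} realizes all algebraically irreducible representations, but does not classify them up to equivalence. Also, the spaces in Proposition~\ref{prop:counterexample} are not metrizable, and we do not know which countable groups satisfy condition (4) of Theorem~\ref{thm:characterization} for all metrizable $X$.
\end{remark}

\end{document}
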